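\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hY}{\widehat Y}
\newcommand{\as}{\qquad\text{a.s.}}

\begin{document}
\title[Strong approximation of the elephant random walk with stops]
{On the optimal strong approximation of the elephant random walk with stops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elephant random walk; Strong invariance principle; Mittag-Leffler distribution; Exact coupling}
\subjclass[2020]{Primary: 60F17; Secondary: 60G50; 60F15}

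\begin{abstract}
We prove that the elephant random walk with stops can be approximated almost surely, with an error $O(\log n)$, by an explicit transform of a Brownian motion. The Brownian motion is independent of the Mittag-Leffler limit and of the superdiffusive limit. The result covers the diffusive, critical and superdiffusive regimes, includes the walk without stops, and the order $\log n$ cannot be improved. In the superdiffusive regime, the Brownian clock contains a correction which does not appear in the central limit theorem. This correction can be dropped without loss if and only if $16p+11r\le 15$, where $p$ and $r$ are the probabilities of repeating a step and of stopping. Beyond this threshold, an integral test gives the exact cost of dropping it.
\end{abstract}
\maketitle

\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} builds each of its steps from a step drawn uniformly from its past. In the elephant random walk with stops (ERWS), which goes back to Kumar, Harbola and Lindenberg \cite{KHL}, the walker may also rest. Let $p,q,r\ge0$ with $p+q+r=1$, and let $X_1$ have any distribution on $\{-1,1\}$. For $n\geq1$, an index $k$ is drawn uniformly in $\{1,\dots,n\}$ and
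\[
X_{n+1}=\begin{cases}
+X_k&\text{with probability }p,\\
-X_k&\text{with probability }q,\\
0&\text{with probability }r.
\end{cases}
\]
We only exclude the trivial cases $p=1$ and $r=1$. In particular, the ERW, for which $r=0$, is included. The position and the number of moves are
\[
S_n=\sum_{k=1}^nX_k\qquad\text{and}\qquad\Sigma_n=\sum_{k=1}^nX_k^2 .
\]
With $a=p-q$, $b=1-r$ and $\cF_n=\sigma(X_1,\dots,X_n)$, we have
\begin{equation}\label{TRANS}
\dP(X_{n+1}=\pm1\,|\,\cF_n)=\frac{b\Sigma_n\pm aS_n}{2n}.
\end{equation}
The walk is diffusive if $2a<b$, critical if $2a=b$ and superdiffusive if $2a>b$.

Bercu \cite{B22} showed that $n^{-b}\Sigma_n$ has an almost sure Mittag-Leffler limit $\Sigma$. He proved a law of the iterated logarithm and a central limit theorem in the first two regimes. In the third one, he proved that $n^{-a}S_n$ has an almost sure limit $L$, with Gaussian fluctuations as in Kubota and Takei \cite{KT}. Multidimensional versions can be found in \cite{B25,GDK}. Rates of convergence in distribution were recently obtained by Liang \cite{Li} for the ERWS, and in optimal form by Murahara and Tokumitsu \cite{MT} for the diffusive and critical ERW.

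We are concerned here with the almost sure approximation of the whole trajectory. For the ERW, strong invariance principles are due to Coletti, Gava and Sch\"utz \cite{CGS}, Hu and Zhang \cite{HZ} and Zhang \cite{Zh}, see also Bai, Hu and Zhang \cite{BHZ} for urn models. As far as we know, the available error bounds are at best powers of $n$. For independent steps, the right order is $\log n$, by the theorems of Koml\'os, Major and Tusn\'ady \cite{KMT} and B\'artfai \cite{Ba}. Borovkov \cite{Bo} applied the approximation of \cite{KMT} to the classical P\'olya urn, but its draws are exchangeable, which the steps of the elephant are not.

We shall prove that $\log n$ is also the right order for the ERWS, for all values of the parameters and with a Brownian motion independent of $(\Sigma,L)$. The laws of the iterated logarithm and the central limit theorems of \cite{B22} are direct consequences. We shall also exhibit a second phase transition inside the superdiffusive regime, located at $p=15/16$ for the ERW.

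We couple the walk with a Brownian motion on successive blocks, by means of Zaitsev's extension \cite{Z1,Z2} of \cite{KMT}. Added up, the block errors would be far too large. We regard each of them instead as a shift of the next Gaussian increment. A likelihood ratio argument in the spirit of Kakutani's theorem shows that these shifts only change the law in an absolutely continuous way, even conditionally on $(\Sigma,L)$. Goldstein's exact coupling \cite{Go} then removes them.

Section \ref{S-N} concerns the number of moves, and Section \ref{S-MR} contains the main results. The two couplings are presented in Section \ref{S-C}. The theorems are proved in Appendices A, B and C.

\section{On the number of moves}\label{S-N}

We recall from Lemma 2.1 in \cite{B22} that
\begin{equation}\label{ML}
\lim_{n\to\infty}n^{-b}\Sigma_n=\Sigma\in(0,\infty)\as
\end{equation}
where $\Sigma$ has the Mittag-Leffler distribution with moments $\dE[\Sigma^m]=m!/\Gamma(1+mb)$. If $r=0$, then $\Sigma_n=n$ and $\Sigma=1$. We set $L=0$ when $2a\le b$.

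By a \emph{coupling}, we mean a probability space carrying the ERWS and a standard Brownian motion $B$, with $B(u)=0$ for $u<0$. The coupling is \emph{admissible} if $B$ is independent of $(\Sigma,L)$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p,q,r$, while the constants implicit in an almost sure $O(\cdot)$ may be random. Our first result sharpens \eqref{ML}.

\begin{thm}\label{T-N}
Let $0<r<1$. There is a coupling in which $B$ is independent of $\Sigma$ and
\[
\Sigma_n=n^b\Sigma+n^bB\Big(\frac{\Sigma}{n^{b}}-\frac{b^2\Sigma^2}{n}\Big)+O(\log n)\as
\]
\end{thm}

\begin{proof}
By \eqref{TRANS}, the law of $(\Sigma_n)$ depends only on $r$. If $q=0$ and $X_1=1$, then $S_n=\Sigma_n$, $a=b$ and $L=\Sigma$. The statement is this special case of Theorem \ref{T-SR} below.
\end{proof}

\begin{rem}
The sequence $(\Sigma_n)$ is distributed as the number of blocks of the Ewens--Pitman partition with parameters $(b,0)$. Its central limit theorem and its law of the iterated logarithm around $n^b\Sigma$ are due to Bercu and Favaro \cite{BF}.
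\end{rem}

\section{Main results}\label{S-MR}

\subsection{The diffusive regime}
Assume that $2a<b$ and let $\sigma^2=b/(b-2a)$.

\begin{thm}\label{T-DR}
There is an admissible coupling such that
\[
\limsup_{n\to\infty}\frac{1}{\log n}\Big|S_n-n^aB\big(\sigma^2\Sigma\, n^{b-2a}\big)\Big|\le C\as
\]
\end{thm}

\subsection{The critical regime}
Assume that $2a=b$.

\begin{thm}\label{T-CR}
There is an admissible coupling such that
\[
\limsup_{n\to\infty}\frac{1}{\log n}\Big|S_n-n^{a}B\big(b\Sigma\log n\big)\Big|\le C\as
\]
\end{thm}

\subsection{The superdiffusive regime}
Assume that $2a>b$ and let $\tau^2=b/(2a-b)$.

\begin{thm}\label{T-SR}
There is an admissible coupling such that
\[
\limsup_{n\to\infty}\frac{1}{\log n}\Big|S_n-n^aL-n^aB\Big(\frac{\tau^2\Sigma}{n^{2a-b}}-\frac{a^2L^2}{n}\Big)\Big|\le C\as
\]
\end{thm}

Since $2a-b=p-3q<1$, the term $a^2L^2/n$ is of lower order in the clock. The next theorem determines what happens when it is left out. Denote
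\[
G_n^0=n^aL+n^aB\big(\tau^2\Sigma\, n^{b-2a}\big),\qquad
\lambda=4a-2-\frac{3b}{2}=\frac{16p+11r-15}{2}.
\]

\begin{thm}\label{T-PT}
If $\lambda\le0$, there is an admissible coupling such that $S_n-G_n^0=O(\log n)$ a.s. If $\lambda>0$, let $\varphi$ be a positive slowly varying function.
\begin{enumerate}
\item If $\sum_n 1/(n\varphi(n)^2)<\infty$, there is an admissible coupling such that
\[
S_n-G_n^0=O(n^\lambda\varphi(n))\as
\]
\item If $\sum_n 1/(n\varphi(n)^2)=\infty$, every admissible coupling satisfies
\[
\limsup_{n\to\infty}\frac{|S_n-G_n^0|}{n^\lambda\varphi(n)}=\infty\as
\]
\end{enumerate}
\end{thm}

For instance, when $\lambda>0$, the error $O(n^\lambda(\log n)^\gamma)$ can be achieved if and only if $\gamma>1/2$.

\subsection{Optimality of the logarithmic rate}
The approximations in Theorems \ref{T-DR} to \ref{T-SR} all take the form $G_n=n^a(L+B(T(n)))$, where
\begin{equation}\label{CLOCK}
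T(t)=\begin{cases}
\sigma^2\Sigma\, t^{b-2a}&\text{if }2a<b,\\
b\Sigma\log t&\text{if }2a=b,\\
\tau^2\Sigma\, t^{b-2a}-a^2L^2/t&\text{if }2a>b.
\end{cases}
\end{equation}

\begin{thm}\label{T-LB}
In all three regimes and for every coupling, admissible or not,
\[
\limsup_{n\to\infty}\frac{|S_n-G_n|}{\log n}\ge c\as
\]
\end{thm}

\begin{rem}
In an admissible coupling, $B(T(n))$ has the $\cN(0,T(n))$ distribution given $(\Sigma,L)$, as soon as $T(n)>0$. Together with \eqref{ML}, this yields both the self-normalized and the mixed central limit theorems of \cite{B22}. Since $T(n+1)/T(n)\to1$, the law of the iterated logarithm for $B$ at infinity yields those of \cite{B22}. The same law at zero gives, in the superdiffusive regime,
\[
\limsup_{n\to\infty}\frac{\pm(S_n-n^aL)}{\sqrt{2\Sigma_n\log\log\Sigma_n}}=\tau\as
\]
\end{rem}

\section{Two couplings}\label{S-C}

All random objects below take values in Polish spaces. Hence two constructions with a common marginal can be glued along it, which we shall do freely.

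\subsection{The underlying Markov chain}
If $q,r>0$, let $d=2$, $Z_n=(\Sigma_n,S_n)$ and $A=\mathrm{diag}(b,a)$. Otherwise, one coordinate is redundant and we delete it from all vectors and matrices, so that $d=1$.
\begin{itemize}
\item If $r=0$, then $Z_n=S_n$ and $A=a$. In formulas, we read $x_1=y_1=1$.
\item If $q=0$, then $Z_n=\Sigma_n$ and $A=b$. In formulas, we read $x_2=y_2=0$. In this case $S_n=X_1\Sigma_n$, and $X_1$ is independent of $(\Sigma_n)$.
\end{itemize}
For $|x_2|\le x_1\le1$, let $\mu_x$ be the law of $(X^2,X)$, where $X\in\{-1,0,1\}$ and $\dP(X=\pm1)=(bx_1\pm ax_2)/2$. By \eqref{TRANS}, $(Z_n)$ is a Markov chain and $Z_{n+1}-Z_n$ has conditional law $\mu_{Z_n/n}$. The law $\mu_x$ has mean $Ax$ and covariance
\[
K(x)=\begin{pmatrix}bx_1(1-bx_1)&ax_2(1-bx_1)\\ ax_2(1-bx_1)&bx_1-a^2x_2^2\end{pmatrix}.
\]
We have
\begin{equation}\label{ELL}
cx_1I\le K(x)\le 2x_1I\qquad\text{whenever } 2|x_2|\le x_1\le1 .
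\end{equation}
Indeed, $\dP(X=\pm1)\ge bx_1/4$ and $\dP(X=0)\ge r$, so the variance of $uX^2+vX$ lies between $rbx_1(u^2+v^2)/2$ and $2x_1(u^2+v^2)$. This settles the case $r>0$. If $r=0$, then $3/4\le K(x)\le1$.

Let $\cE\subset\dR^d$ be the subspace spanned by the coordinates whose entry in $A$ exceeds $b/2$, and let $\pi$ be the orthogonal projection on $\cE$. Thus $\cE^\perp$ is the $S$-axis if $2a\le b$, and is $\{0\}$ otherwise. The vector $Y=(\Sigma,L)$ belongs to $\cE_+=\{y\in\cE:y_1>0\}$. On the space $\{0\}$, Lebesgue and Gaussian measures are understood as the unit mass.

\begin{lem}\label{L-AP}
For every $\gamma>b/2$, we have $Z_n=n^AY+O(n^\gamma)$ a.s.
\end{lem}

\begin{proof}
Let $U_n$ be a coordinate of $Z_n$ and $\alpha$ the corresponding entry of $A$. The martingale differences $\varepsilon_{n+1}=U_{n+1}-(1+\alpha/n)U_n$ satisfy $\dE[\varepsilon_{n+1}^2]\le b\,\dE[\Sigma_n]/n\le Cn^{b-1}$, because $\dE[\Sigma_n]=\prod_{k<n}(1+b/k)$. Hence $\sum n^{-\gamma}\varepsilon_n$ converges a.s. As $|U_n|\le n$,
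\[
(n+1)^{-\alpha}U_{n+1}-n^{-\alpha}U_n=(n+1)^{-\alpha}\varepsilon_{n+1}+O(n^{-\alpha-1}).
\]
If $\alpha\le b/2$, Kronecker's lemma gives $n^{-\alpha}U_n=O(n^{\gamma-\alpha})$. If $\alpha>b/2$, we may assume $\gamma<\alpha$. Summation by parts then shows that $n^{-\alpha}U_n$ converges, with remainder $O(n^{\gamma-\alpha})$.
\end{proof}

In particular, if $q>0$, then $a<b$ and $S_n/\Sigma_n\to0$ a.s.

\subsection{The coupling on blocks}
For $k\ge1$ and $0\le u\le1$, let
\[
n_k=\lceil k^{5/(2b)}\rceil,\qquad \ell_k=n_{k+1}-n_k,\qquad t_k(u)=n_k+u\ell_k .
\]
Then $n_k^b\asymp k^{5/2}$ and $\ell_k\asymp n_k/k$. We say that $y\in\dR^d$ is \emph{$k$-regular} if $k\ge3$, if $1/\log k\le y_1\le\log k$, and if $x=n_k^{A-I}y$ satisfies $2|x_2|\le x_1\le1$. As $a\le b\le1$, the last condition then holds for $x=t^{A-I}y$ for all $t\ge n_k$. Every $y\in\cE_+$ is $k$-regular for large $k$. For $k$-regular $y$, define
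\[
\Theta_k(u,y)=\ell_k\,(n_k/t)^AK(t^{A-I}y)\,(n_k/t)^A,\qquad t=t_k(u).
\]
For all other $y$, define $\Theta_k(u,y)=I$. Finally, let $\Theta_k(y)=\int_0^1\Theta_k(u,y)\,du$.

Since $K$ is a polynomial, \eqref{ELL} gives, for $k$-regular $y$ and $y'$,
\begin{gather}
cy_1k^{3/2}I\le\Theta_k(u,y)\le Cy_1k^{3/2}I,\qquad \|\partial_u\Theta_k(u,y)\|\le Cy_1k^{1/2},\label{TH1}\\
\|\Theta_k(y)-\Theta_k(y')\|\le Ck^{-1}|n_k^A(y-y')|.\label{TH2}
\end{gather}
In particular, for each fixed $k$, the map $\Theta_k$ takes its values in a compact set of positive definite matrices. The square root is $Cv^{-1/2}$-Lipschitz on the symmetric matrices larger than $vI$. Hence, by \eqref{TH1}, the supremum and the total variation of $u\mapsto\Theta_k(u,y)^{1/2}-\Theta_k(y)^{1/2}$ are at most $Cy_1^{1/2}k^{-1/4}\le Ck^{-1/5}$. Integrating by parts, we obtain for any Brownian motion $\beta$ in $\dR^d$
\begin{equation}\label{IBP}
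\sup_{u\le1}\Big|\int_0^u\Theta_k(v,y)^{1/2}d\beta(v)-\Theta_k(y)^{1/2}\beta(u)\Big|\le Ck^{-1/5}\sup_{u\le1}|\beta(u)|.
\end{equation}

We shall use the following case of a theorem of Zaitsev \cite{Z1}, stated as Theorem 3 in \cite{Z2}. \emph{Let $\xi_1,\dots,\xi_\ell$ be independent centered vectors in $\dR^d$ with $|\xi_j|\le2$ and $c_0\rho I\le\mathrm{Cov}(\xi_j)\le2\rho I$, where $1/\ell\le\rho\le1$. They can be coupled with independent centered Gaussian vectors $g_j$ having the same covariances, in such a way that}
\begin{equation}\label{ZAI}
\dE\Big[\exp\Big(c\max_{m\le\ell}\Big|\sum_{j\le m}(\xi_j-g_j)\Big|\Big)\Big]\le(3\ell)^C,
\end{equation}
\emph{where $c$ and $C$ depend only on $c_0$ and $d$.} To check the hypotheses of \cite{Z2}, split the indices into consecutive groups of sizes between $\lceil1/\rho\rceil$ and $2\lceil1/\rho\rceil$. The group sums have covariances between $c_0I$ and $8I$. Being sums of independent centered vectors bounded by $2$, they belong to Zaitsev's class $\mathcal A_d(\tau_0)$ for an absolute constant $\tau_0$, see Section 3 of \cite{Z2}.

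\begin{lem}\label{L-BL}
Let $Y_k=n_k^{-A}Z_{n_k}$. One can construct the chain $(Z_n)$ and standard Brownian motions $\beta_k$ in $\dR^d$, indexed by $[0,1]$, with the following properties. Each $\beta_k$ is independent of $\cG_k=\sigma(Z_1,\dots,Z_{n_k},\beta_1,\dots,\beta_{k-1})$. Almost surely, for all large $k$ and all integers $n=t_k(u)$ with $0\le u\le1$,
\begin{equation}\label{BL}
\big|Z_n-n^AY_k-\Theta_k(Y_k)^{1/2}\beta_k(u)\big|\le C\log k .
\end{equation}
\end{lem}

\begin{proof}
We proceed block after block, conditionally on $\cG_k$, by a rule which depends only on the value $y$ of $Y_k$. If $y$ is not $k$-regular, we take $\beta_k$ independent of the walk. By \eqref{ML} and Lemma \ref{L-AP}, this happens finitely often. By the Borel--Cantelli lemma, it is enough to build, for large $k$ and $k$-regular $y$, a coupling for which \eqref{BL} fails with probability at most $Ck^{-2}$.

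Let $x(t)=t^{A-I}y$. Consider independent vectors $\xi_j$ with laws $\mu_{x(j)}$, for $n_k\le j<n_{k+1}$, and let $Z'_n=n_k^Ay+\sum_{n_k\le j<n}\xi_j$. The derivative of $t^Ay$ is $Ax(t)$, whose total variation on the block is at most $C$. Hence $|\dE[Z_n']-n^Ay|\le C$. The sum of the variances is at most $Ck^{3/2}\log k$, so Bernstein's inequality shows that
\begin{equation}\label{TUBE}
|Z_n'-n^Ay|\le k^{4/5}
\end{equation}
throughout the block, except with probability $Ck^{-2}$.

Given the joint past, we draw $Z_{j+1}-Z_j$ and $\xi_j$ from a maximal coupling of $\mu_{Z_j/j}$ and $\mu_{x(j)}$. They disagree with probability at most $C|Z_j-j^Ay|/j$. As long as \eqref{TUBE} holds and fewer than ten disagreements have occurred, this is at most $Ck^{4/5}/n_k$. Ten disagreements therefore occur before \eqref{TUBE} fails with probability at most $(C\ell_kk^{4/5}/n_k)^{10}\le Ck^{-2}$. Thus $|Z_n-Z_n'|\le20$ on the block, except with probability $Ck^{-2}$.

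By \eqref{ELL}, we can apply \eqref{ZAI} to the vectors $\xi_j-\dE[\xi_j]$, with $\rho=x_1(n_k)$. Except with probability $k^{-2}$, their partial sums are within $C\log k$ of those of Gaussian vectors which we may write as
\[
g_j=\big(\ell_kK(x(j))\big)^{1/2}\Big(\beta_k\Big(\frac{j+1-n_k}{\ell_k}\Big)-\beta_k\Big(\frac{j-n_k}{\ell_k}\Big)\Big).
\]
The matrix $\ell_kK(x(t_k(u)))$ satisfies the bounds \eqref{TH1} and equals $\Theta_k(0,y)$ at $u=0$. As in \eqref{IBP}, summation by parts shows that the partial sums of the $g_j$ are within $Ck^{-1/5}\sup|\beta_k|$ of $\Theta_k(y)^{1/2}\beta_k(u)$. Since $\dP(\sup|\beta_k|>\log k)\le Ck^{-2}$, the lemma follows.
\end{proof}

\subsection{The exact coupling}
Goldstein's theorem \cite{Go}, see also Chapter 4 of \cite{Th}, reads as follows. \emph{If the laws of two random sequences in a Polish space agree on the tail $\sigma$-algebra, then the sequences can be coupled so as to coincide from an almost surely finite index on.} We need a version with a parameter.

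\begin{lem}\label{L-EC}
Let $Y$ be a random variable and $W=(W_k)$ a random sequence. Let $(Q_y)$ be a probability kernel such that the tail $\sigma$-algebra is trivial under each $Q_y$. Assume that the law of $(Y,W)$ is absolutely continuous with respect to $m(dy)Q_y(dw)$, for some $\sigma$-finite measure $m$. Then, on an extension of the probability space, there is a sequence $W'$ with conditional law $Q_Y$ given $Y$ such that, almost surely, $W_k'=W_k$ for all large $k$.
\end{lem}

\begin{proof}
Let $P$ and $\nu$ be the laws of $(Y,W)$ and $Y$, and let $Q=\nu(dy)Q_y(dw)$. Let $U$ be a tail event of the sequence $((y,w_k))_k$. Its sections $U_y$ are tail events of $(w_k)$. With $D=\{y:Q_y(U_y)=1\}$, the symmetric difference of $U$ and $\{y\in D\}$ has $Q_y$-null sections. It is thus null for both $P$ and $Q$, so that $P(U)=\nu(D)=Q(U)$. We apply Goldstein's theorem to $((y,w_k))_k$ under $P$ and $Q$. The two values of $y$ coincide, since the sequences eventually do.
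\end{proof}

\appendix

\section{Proofs of the strong approximations}

We prove Theorems \ref{T-DR}, \ref{T-CR} and \ref{T-SR} together, starting from the construction of Lemma \ref{L-BL}.

\subsection{A conditionally Gaussian skeleton}
Let $\eta_k=\beta_k(1)$ and let $\beta_k^\circ(u)=\beta_k(u)-u\eta_k$ be the associated Brownian bridge, which is independent of $\eta_k$. Almost surely, $\sup|\beta_k|\le\log k$ for large $k$. Let $\hY_1$ be a standard Gaussian vector independent of everything else, which we add to all the $\cG_k$. Define
\[
\hY_{k+1}=Y_k+n_k^{-A}\Theta_k(Y_k)^{1/2}\eta_k,\qquad e_k=n_k^A(Y_k-\hY_k).
\]
The error $e_k$ is $\cG_k$-measurable, and
\begin{equation}\label{VK}
V_k:=n_k^A(\hY_{k+1}-\hY_k)=e_k+\Theta_k(Y_k)^{1/2}\eta_k .
\end{equation}
We have $(n_{k+1}/n_k)^A=I+O(1/k)$ and $\Theta_k(Y_k)^{1/2}\eta_k=O(k^{3/4}\log k)$. Hence \eqref{BL} with $u=1$ gives $|e_k|\le C\log k$ for large $k$.

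By Lemma \ref{L-AP}, both $n_k^A(Y_k-Y)$ and $n_k^A(\hY_k-Y)$ are $O(n_k^\gamma)$ for every $\gamma>b/2$. Choose $\gamma$ smaller than $8b/15$ and than all the entries of $A$ on $\cE$. Then $\pi\hY_M\to Y$ and $\sup_{M>k}|n_k^A(\pi\hY_M-Y)|=O(n_k^\gamma)$. Consequently,
\[
|n_k^A(y-Y)|=O(k^{4/3})\quad\text{uniformly for } y\in\mathcal Y_k=\{Y,Y_k\}\cup\{\pi\hY_M:M>k\}.
\]
For large $k$, all the points of $\mathcal Y_k$ are therefore $k$-regular, with $y_1$ close to $\Sigma$. By \eqref{TH1} and \eqref{TH2}, almost surely and uniformly for $y\in\mathcal Y_k$,
\begin{equation}\label{CLOSE}
\|\Theta_k(y)^{-1}\|=O(k^{-3/2}),\qquad\|\Theta_k(y)-\Theta_k(Y_k)\|=O(k^{1/3}).
\end{equation}
In particular, $\|\Theta_k(Y)^{1/2}-\Theta_k(Y_k)^{1/2}\|=O(k^{-5/12})$. We can thus rewrite \eqref{BL} as
\begin{equation}\label{REP}
\big|Z_n-n^A\hY_k-uV_k-\Theta_k(Y)^{1/2}\beta_k^\circ(u)\big|\le C\log k
\end{equation}
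for all large $k$ and all integers $n=t_k(u)$.

\subsection{Absolute continuity}
Let $z=(I-\pi)\hY_1$ and $\omega=(z,(V_k,\beta_k^\circ)_{k\ge1})$. For $y\in\cE$, let $Q_y$ be the law under which all the components of $\omega$ are independent, $z$ is standard Gaussian in $\cE^\perp$, $V_k$ is $\cN(0,\Theta_k(y))$, and $\beta_k^\circ$ is a standard Brownian bridge.

\begin{lem}\label{L-AC}
The law of $(Y,\omega)$ is absolutely continuous with respect to $\Lambda=dy\,Q_y(d\omega)$, where $dy$ is the Lebesgue measure on $\cE$.
\end{lem}

\begin{proof}
Let $\phi(\cdot\,;\Theta)$ be the $\cN(0,\Theta)$ density and $p_0$ the standard Gaussian density on $\cE$. By \eqref{VK}, given $\cG_k$, the vector $V_k$ has the positive density $p_k=\phi(\cdot-e_k;\Theta_k(Y_k))$, and $\beta_k^\circ$ is an independent bridge. Define
\[
R_M=\frac1{p_0(\pi\hY_1)}\prod_{k<M}\frac{\phi(V_k;\Theta_k(\pi\hY_M))}{p_k(V_k)}.
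\]
Give $\dP$ the weight $1/(p_0(\pi\hY_1)\prod_{k<M}p_k(V_k))$ and condition successively on $\cG_{M-1},\dots,\cG_1$. We find that $(\pi\hY_1,z,(V_k,\beta_k^\circ)_{k<M})$ is then distributed according to a product measure, in which $\pi\hY_1$ and the $V_k$ carry Lebesgue measure while $z$ and the bridges keep their laws. For fixed $(V_k)$, the vector
\[
\pi\hY_M=\pi\hY_1+\sum_{k<M}\pi n_k^{-A}V_k
\]
is a translate of $\pi\hY_1$. Consequently, if $F\ge0$ depends on $y$ and on finitely many components of $\omega$, then for all large $M$,
\begin{equation}\label{LR}
\dE\big[F(\pi\hY_M,\omega)R_M\big]=\int F\,d\Lambda .
\end{equation}

We claim that $R=\min(1,\liminf R_M)$ is a.s. positive. With $h_k=\Theta_k(Y_k)^{-1/2}e_k$, the logarithm of the $k$-th factor of $R_M$ is
\[
\Big(-\langle h_k,\eta_k\rangle-\frac{|h_k|^2}{2}\Big)+\log\frac{\phi(V_k;\Theta_k(\pi\hY_M))}{\phi(V_k;\Theta_k(Y_k))}.
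\]
The vector $h_k$ is $\cG_k$-measurable and $|h_k|^2=O(k^{-3/2}\log^2k)$. Hence $\sum|h_k|^2<\infty$, and the martingale transform $\sum\langle h_k,\eta_k\rangle$ converges a.s. By \eqref{CLOSE}, the last term is
\[
O\big(k^{-7/6}(1+|\eta_k+h_k|^2)\big)=O(k^{-7/6}\log^2k)
\]
for large $k$, uniformly in $M>k$. For each of the remaining $k$, it is bounded in $M$, because $\Theta_k$ ranges in a compact set of positive definite matrices. This proves the claim.

If $F$ is moreover continuous in $y$, then \eqref{LR} and Fatou's lemma give
\[
\dE[F(Y,\omega)R]\le\int F\,d\Lambda .
\]
By regularity of Radon measures on $\cE$, this inequality extends to the indicators of products of a bounded Borel set and a cylinder set. By the monotone class theorem, it extends to all measurable $F\ge0$. As $R>0$ a.s., the lemma follows.
\end{proof}

Lemma \ref{L-AC} shows that $Y$ has a density on $\cE$. Since $|L|=\Sigma$ when $q=0$, we have $L\ne0$ a.s. in the whole superdiffusive regime.

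\subsection{Triviality of the tail}
The skeleton is recovered from $(y,\omega)=(Y,\omega)$ by the formula
\begin{equation}\label{SKEL}
\hY_k=y-\sum_{j\ge k}\pi n_j^{-A}V_j+z+\sum_{j<k}(I-\pi)n_j^{-A}V_j .
\end{equation}
Let $y\in\cE_+$. Under $Q_y$, the coordinate of $n_j^{-A}V_j$ associated with an entry $\alpha$ of $A$ has a variance of order $j^{3/2-5\alpha/b}$. This is summable exactly when $\alpha>b/2$. Thus \eqref{SKEL} also defines $\hY_k$ under $Q_y$. We claim that $W_k=(\hY_k,\beta_k^\circ)$ has a trivial tail under $Q_y$.

If $2a>b$, then $W_k$ is a function of $(V_j,\beta_j^\circ)_{j\ge k}$ and Kolmogorov's zero-one law applies. If $2a\le b$, let $z_k$ be the $S$-coordinate of $\hY_k$, and let $U$ be a tail event. The conditional probability of $U$ given $z$ and $(V_j,\beta_j^\circ)_{j<k}$ is a function $f_k(z_k)$. For $M>k$, $f_k$ is the convolution of $f_M$ with the Gaussian law of $z_M-z_k$, whose variance tends to infinity with $M$. Since $0\le f_M\le1$, the function $f_k$ is constant. Hence $U$ is independent of any finite number of components of $\omega$, and $Q_y(U)\in\{0,1\}$.

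By Lemmas \ref{L-EC} and \ref{L-AC}, there is a sequence $(\hY_k',\beta_k^{\circ\prime})$, governed by $Q_Y$ given $Y$, which eventually coincides with $(\hY_k,\beta_k^\circ)$. It satisfies \eqref{REP} as well, with $V_k'=n_k^A(\hY_{k+1}'-\hY_k')$. From now on, we use this sequence and drop the primes.

\subsection{Interpolation}
We work conditionally on $Y=y$. Let $(\zeta_k)$ be new independent standard Gaussian vectors. The processes $\tilde\beta_k(u)=\beta_k^\circ(u)+u\zeta_k$ are independent Brownian motions, independent of $z$ and $(V_k)$. Define
\[
I_k(u)=\int_0^u\Theta_k(v,y)^{1/2}d\tilde\beta_k(v),\qquad P_k(u)=\Big(\int_0^u\Theta_k(v,y)\,dv\Big)\Theta_k(y)^{-1},
\]
\[
J_k(u)=I_k(u)+P_k(u)\big(V_k-I_k(1)\big).
\]
The Gaussian process $I_k-P_kI_k(1)$ is independent of $I_k(1)$, and $V_k$ is an independent copy of $I_k(1)$. Hence $J_k$ has the same law as $I_k$, and $J_k(1)=V_k$. It follows that
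\[
H(t_k(u))=\hY_k+n_k^{-A}J_k(u)
\]
defines a continuous process with independent centered Gaussian increments. After some time $t_0=t_0(y)$, its covariance per unit of time is $t^{-A}K(t^{A-I}y)t^{-A}$.

By \eqref{TH1}, $P_k(u)=uI+O(1/k)$, while $V_k$ and $\sup|I_k|$ are $O(k^{3/4}\log k)$. Using \eqref{IBP}, we obtain that, uniformly in $u$,
\[
(t_k(u)/n_k)^AJ_k(u)=uV_k+\Theta_k(y)^{1/2}\beta_k^\circ(u)+o(1)\as
\]
The same bounds show that $\pi H(t)\to y$. Together with \eqref{REP}, this gives the joint approximation
\begin{equation}\label{JOINT}
\limsup_{n\to\infty}\frac{|Z_n-n^AH(n)|}{\log n}\le C\as
\end{equation}

\subsection{Identification of the Brownian motion}
Assume first that $q>0$, and let $H_2$ be the $S$-coordinate of $H$. Given $Y$, its variance per unit of time is, for $t\ge t_0$,
\[
b\Sigma\, t^{b-1-2a}-a^2L^2t^{-2}=|T'(t)|>0 .
\]

If $2a>b$, then $T$ decreases to zero on $[t_0,\infty)$ and $H_2(t)\to L$. The relation $B(T(t))=H_2(t)-L$ defines a standard Brownian motion on $[0,T(t_0)]$, which we extend by independent increments.

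If $2a\le b$, then $T$ increases to infinity, and $H_2\circ T^{-1}$ is a Brownian motion started at time $T(t_0)$ from a random point, independent of its later increments. We run an independent standard Brownian motion from time zero until it first meets $H_2\circ T^{-1}$, which happens a.s., and we follow $H_2\circ T^{-1}$ afterwards. By the strong Markov property, this gives a standard Brownian motion $B$ with $B(T(t))=H_2(t)$ for all large $t$.

In both cases, $B$ is a standard Brownian motion given $Y$. It is thus independent of $(\Sigma,L)$, and \eqref{JOINT} is the required estimate.

If $q=0$, then $a=b$, and the superdiffusive argument applies to the only coordinate $\Sigma_n$. We take $X_1$ independent of the whole construction and multiply the resulting approximation by $X_1$. As $S_n=X_1\Sigma_n$, $L=X_1\Sigma$, and $X_1B$ is a Brownian motion independent of $(X_1,\Sigma)$, the proofs of Theorems \ref{T-DR}, \ref{T-CR} and \ref{T-SR} are complete. \qed

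\section{Proof of the logarithmic lower bound}

We prove Theorem \ref{T-LB} by comparing increments on short windows, following the idea of B\'artfai \cite{Ba} and Erd\H{o}s and R\'enyi \cite{ER}. Let $N$ run over the powers of two, and let $\rho=\Sigma_N/N$ and $h=N^{-2a}\log N$. The pathwise estimates below hold almost surely for all large $N$.

\subsection{Increments of the Gaussian process}
For $t\in[N,2N]$, we have $0\le T(t)\le N^4$ and $|T'(t)|\le5\rho N^{-2a}$. In addition, $|G_n|\le2\Sigma n^b$ for large $n$. Writing $G_{n'}=(n/n')^aG_{n'}+(1-(n/n')^a)G_{n'}$, we obtain for $N\le n<n'\le2N$
\begin{equation}\label{INC}
\big|G_{n'}-G_n-n^a\big(B(T(n'))-B(T(n))\big)\big|\le C\rho(n'-n).
\end{equation}
For each fixed $\theta>0$, the reflection principle, a union bound over a grid of mesh $\theta h$ and the Borel--Cantelli lemma give
\begin{equation}\label{MOD}
\sup\big\{|B(v)-B(v')|:\ v,v'\in[0,N^4],\ |v-v'|\le\theta h\big\}\le20\sqrt\theta\,N^{-a}\log N .
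\end{equation}
This bound is uniform in $v$ and $v'$, so it applies to random times. For $\theta\le1$, and with $C_1$ independent of $\theta$, we deduce that
\begin{equation}\label{GUP}
\rho(n'-n)\le\theta\log N\quad\Longrightarrow\quad|G_{n'}-G_n|\le C_1\sqrt\theta\log N .
\end{equation}

\subsection{The walk with stops}
Let $r>0$, so that $\rho\to0$. Fix $\kappa\in(0,1/2)$ such that $C_1\sqrt\kappa\le1/2$ and $\kappa\log(32/(b\kappa^2))\le b/4$. By \eqref{TRANS}, \eqref{ML} and Lemma \ref{L-AP}, for large $N$ and all $n\in[N,2N]$,
\begin{equation}\label{GOOD}
\dP(X_{n+1}=X_1\,|\,\cF_n)\ge b\rho/8,\qquad\dP(X_{n+1}\ne0\,|\,\cF_n)\le2\rho .
\end{equation}
For a given $N$, modify the walk from the first time in $[N,2N]$ at which \eqref{GOOD} fails, by using independent steps equal to $1$, $-1$, $0$ with probabilities $\rho/2$, $\rho/2$, $1-\rho$. The modified walk always satisfies \eqref{GOOD}, and it equals the original one on $[N,2N]$ for large $N$.

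We condition on $\cF_N$ and assume that $\rho\le\kappa^2/2$ and $\Sigma_N\ge N^{3b/4}$, which is eventually true. Let $m=\lfloor\kappa^2/\rho\rfloor$ and $j=\lfloor\kappa\log N\rfloor$. The interval $[N,2N]$ contains at least $N^{b/2}$ disjoint windows, each made of $j$ consecutive stretches of $m$ steps. Given the past, a stretch of the modified walk contains exactly one move, in the direction $X_1$, with probability at least
\[
m\,\frac{b\rho}{8}\,(1-2\rho)^m\ge\frac{b\kappa^2}{32}.
\]
All the stretches of a window do so with conditional probability at least $N^{-b/4}$. The probability that no window succeeds is thus at most $\exp(-N^{b/4})$, which is summable.

Hence, for large $N$, there are $n<n'$ in $[N,2N]$ such that $|S_{n'}-S_n|=j$ and $\rho(n'-n)\le\kappa^3\log N$. By \eqref{GUP}, $|G_{n'}-G_n|\le(\kappa/2)\log N$. Theorem \ref{T-LB} follows with $c=\kappa/4$.

\subsection{The walk without stops}
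Let $r=0$, so that $\rho=\Sigma=1$ and $|T'|\ge N^{-2a}/5$ on $[N,2N]$. Let $T_0$ be the deterministic function obtained by setting $L=0$ in \eqref{CLOCK}. The interval $T_0([5N/4,7N/4])$ is contained in $T([N,2N])$ for large $N$. For fixed $\theta\le1$, it contains at least $cN/\log N$ disjoint deterministic intervals of length $\theta h$. On each of them, independently, the increment of $B$ exceeds $\sqrt{\theta h\log N}=\sqrt\theta N^{-a}\log N$ with probability at least $N^{-2/3}$. By the Borel--Cantelli lemma, this happens for at least one of them when $N$ is large.

Round the preimages by $T$ of its endpoints to integers $n<n'$. Then $n'-n\le5\theta\log N+2$. By \eqref{MOD}, applied with arbitrarily small parameters, the rounding changes the values of $B$ by $o(N^{-a}\log N)$. As $n^a\ge N^a/2$, \eqref{INC} gives
\[
|G_{n'}-G_n|\ge\big(\sqrt\theta/2-C\theta-o(1)\big)\log N .
\]
On the other hand, $|S_{n'}-S_n|\le5\theta\log N+2$. We conclude by choosing $\theta$ small enough. \qed

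\section{Proof of the second phase transition}

We prove Theorem \ref{T-PT} conditionally on $(\Sigma,L)$, and the constants may now depend on this pair. Recall that $L\ne0$ a.s. Let $T_0(t)=\tau^2\Sigma\, t^{b-2a}$ and
\[
w(t)=b\Sigma\, t^{b-1-2a},\qquad\epsilon(t)=\frac{a^2L^2}{b\Sigma}\,t^{2a-1-b}.
\]
Then $T_0'=-w$, $T'=-w(1-\epsilon)$ and $\epsilon(t)\to0$. Fix $t_0\ge2$ such that $\epsilon\le1/2$ on $[t_0,\infty)$. By Karamata's representation, we may replace $\varphi$ by an equivalent $C^1$ function with $t\varphi'(t)/\varphi(t)\to0$. Let $f(t)=\log t$ if $\lambda\le0$ and $f(t)=t^\lambda\varphi(t)$ if $\lambda>0$, and let $\delta(t)=t^{-a}f(t)$. Since $2a-b<1$, we have $\lambda<b/2<a$. Therefore $\delta(t)\to0$, and
\begin{equation}\label{EN}
\int_{t_0}^\infty\frac{\delta'(t)^2}{w(t)}\,dt\le C\int_{t_0}^\infty\frac{f(t)^2}{t^{1+b}}\,dt<\infty,
\qquad
\frac{w(t)\epsilon(t)^4}{\delta(t)^2}=C\,\frac{t^{2\lambda-1}}{f(t)^2}.
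\end{equation}

\subsection{The upper bounds}
Assume that $\lambda\le0$, or that $\lambda>0$ and the series converges. The last function in \eqref{EN} is then integrable. In the coupling of Theorem \ref{T-SR}, we can write
\[
B(T(t))=-\int_t^\infty\sqrt{w(1-\epsilon)}\,dW,\qquad t\ge t_0,
\]
where $W$ is a Brownian motion started at time $t_0$. We shall add the missing variance by means of a process confined to $(-\delta,\delta)$.

Let $g=\sqrt w\,(1-\sqrt{1-\epsilon})/\delta$, so that $0\le g\le\sqrt w\,\epsilon/\delta$. Let $R$ solve
\[
dR=g\,dW-\frac{2g^2R}{1-R^2}\,dt,
\]
where $R(t_0)$ is independent of $W$, with density proportional to $(1-x^2)^2$ on $(-1,1)$. This is a deterministic time change of the diffusion with scale density $(1-x^2)^{-2}$ and speed density proportional to $(1-x^2)^2$. Hence $R$ never reaches $\pm1$, and the law of $R(t)$ does not depend on $t$. In particular, $\dE[(1-R(t)^2)^{-2}]$ is a finite constant.

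The process $U=B\circ T+\delta R$ tends to zero and satisfies $dU=\sqrt w\,d\widetilde W$, where
\[
d\widetilde W=dW+\psi\,dt,\qquad\psi=\frac1{\sqrt w}\Big(\delta'R-\frac{2\delta g^2R}{1-R^2}\Big).
\]
The drift $\psi$ is adapted, and \eqref{EN} gives $\dE[\int_{t_0}^\infty\psi^2dt]<\infty$. By Girsanov's theorem, see Chapter 7 of \cite{LS}, the law of $\widetilde W$ is absolutely continuous with respect to the Wiener measure.

Under the Wiener measure, the increment paths on successive unit intervals are independent, so their tail is trivial. Lemma \ref{L-EC}, with parameter $(\Sigma,L)$, provides a process $W'$ which is a Brownian motion given $(\Sigma,L)$ and which eventually has the same increments as $\widetilde W$. Thus $U(t)=-\int_t^\infty\sqrt w\,dW'$ for all large $t$. The right-hand side equals $B'(T_0(t))$ for a standard Brownian motion $B'$ independent of $(\Sigma,L)$. Finally,
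\[
n^a\big|B'(T_0(n))-B(T(n))\big|\le n^a\delta(n)=f(n)
\]
for large $n$. Together with Theorem \ref{T-SR}, this proves both upper bounds.

\subsection{The lower bound}
Assume that $\lambda>0$ and that the series diverges. Consider any admissible coupling, with Brownian motion $B$. Glue it along the walk with the coupling of Theorem \ref{T-SR}, whose Brownian motion we call $B^*$. Given $(\Sigma,L)$, both $B$ and $B^*$ are standard Brownian motions. As $\log n=o(f(n))$, it is enough to show that, for each integer $D\ge1$, the event
\[
\Omega_D=\big\{|B(T_0(n))-B^*(T(n))|\le D\delta(n)\text{ for all large }n\big\}
\]
has conditional probability zero.

Starting from an integer $m_1\ge t_0$, define
\[
\epsilon_j=\epsilon(m_j),\qquad m_{j+1}=m_j+\Big\lceil\frac{100D^2\delta(m_j)^2}{w(m_j)\epsilon_j^2}\Big\rceil .
\]
By \eqref{EN}, $\delta^2/(w\epsilon^2)$ is a constant multiple of $t\epsilon(t)^2\varphi(t)^2$. This function is regularly varying with index $\lambda+1-b/2\in(0,1)$. Hence $m_{j+1}-m_j\to\infty$, $m_{j+1}/m_j\to1$ and
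\[
\epsilon_j^2\asymp\frac{m_{j+1}-m_j}{m_j\varphi(m_j)^2}.
\]
It follows that $E_J=\sum_{j\le J}\epsilon_j^2$ tends to infinity.

Let $s_j^2=T_0(m_j)-T_0(m_{j+1})$, so that $s_j\sim10D\delta(m_j)/\epsilon_j$, and let
\[
\chi_j=\frac{|B(T_0(m_{j+1}))-B(T_0(m_j))|}{s_j},\qquad
\chi_j^*=\frac{|B^*(T(m_{j+1}))-B^*(T(m_j))|}{s_j}.
\]
Each of these two sequences consists of absolute values of independent centered Gaussian variables, with variances $1$ and $1-(1+o(1))\epsilon_j$ respectively. Therefore $\dE[\chi_j-\chi_j^*]\sim\epsilon_j/\sqrt{2\pi}$. Since $\sum\epsilon_j^2/E_j^2<\infty$, Kolmogorov's strong law, applied to each sequence separately, gives
\[
\lim_{J\to\infty}\frac1{E_J}\sum_{j\le J}\epsilon_j(\chi_j-\chi_j^*)=\frac1{\sqrt{2\pi}}\as
\]
On $\Omega_D$, however, $|\chi_j-\chi_j^*|\le(1/5+o(1))\epsilon_j$. As $1/5<1/\sqrt{2\pi}$, the event $\Omega_D$ is negligible, and Theorem \ref{T-PT} is proved. \qed

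\end{document}
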